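\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmrk}[thrm]{Remark}

\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Pon}{\mathrm{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\begin{document}

\begin{abstract}
We consider the Strominger system in which the anomaly is computed with the $(-)$-connection, or Hull connection, on Goldstein--Prokushkin torus bundles with harmonic curvature over a K3 surface or a four-torus. For every instanton and for both signs of $\alpha'$ we give a necessary and sufficient condition for the existence of a smooth compact solution with non-constant dilaton. The system is solved exactly, not order by order in $\alpha'$. Over K3 surfaces this gives compact non-K\"ahler solutions with positive $\alpha'$. We also prove uniqueness at large radius, and we construct complete solutions in which five-brane throats absorb a non-zero integrated anomaly.
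\end{abstract}

\title[Compact heterotic solutions with the $(-)$-connection]{Smooth compact heterotic string solutions\\ with non-constant dilaton and the $(-)$-connection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

This paper determines when the Strominger system, written with the $(-)$-connection, has a smooth solution with non-constant dilaton on a torus bundle over a Calabi--Yau surface.

The system of Strominger \cite{Str} and Hull \cite{Hull} couples a conformally balanced Hermitian metric to an instanton through the Green--Schwarz anomaly cancellation. This last condition depends on the choice of a connection on the tangent bundle. Supersymmetry of the effective action selects the $(-)$-connection $\nabla^-$ \cite{Hull,Berg}, but most existence theorems concern other choices. For the Chern connection, Fu and Yau \cite{FY} solved the system on the $\T^2$-bundles over K3 surfaces of \cite{DRS,GP}; see \cite{BBFTY,PPZ1,PPZ2,CHZ,FGV} for extensions, including negative $\alpha'$ and uniqueness. Garcia-Fernandez \cite{GF} solved it on these bundles with an auxiliary instanton on the tangent bundle. The Chern connection and $\nabla^-$ give the same equations through order $\alpha'^2$ on backgrounds with a smooth limit as $\alpha'\to0$ \cite{MP}, but the torus bundles are not of this kind.

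Less is known for $\nabla^-$. The anomaly condition on torus bundles over K3 surfaces was studied by Becker and Sethi \cite{BS}, by Becker, Bertinato, Chung and Guo \cite{BBCG}, and by Melnikov, Minasian and Sethi \cite{MMS}. There it is solved perturbatively, and the dilaton obeys a linear equation once terms of higher order are discarded. The exact invariant solutions of \cite{OUV} are compact but have constant dilaton. Exact solutions with non-constant dilaton were found by Fern\'andez, Ivanov, Ugarte and Vassilev \cite{FIUV}, and extended to dimensions five and seven in \cite{FIUV2}. The main theorem of \cite{FIUV} gives a solution on a nilmanifold with $\alpha'<0$ whose dilaton blows up along a hypersurface, so that the space is only conformally compact. A second theorem gives a complete non-compact solution with $\alpha'>0$. We know of no earlier exact solution on these bundles that is smooth, compact, has non-constant dilaton and uses $\nabla^-$.

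To state the results, let $X$ be a K3 surface or a complex two-torus with a Ricci-flat K\"ahler metric $g_X$ of curvature $R^X$. Let $\pi:M\to X$ be a Goldstein--Prokushkin $\T^2$-bundle with connection forms $\eta_1,\eta_2$ and harmonic curvature forms $\Gamma_k=d\eta_k$; see Section~\ref{s:model}. A function $f$ on $X$, the dilaton, defines the metric
\[
g_f=e^{2f}g_X+\eta_1^2+\eta_2^2 .
\]
Let $A$ be a metric connection on a Euclidean vector bundle over $M$. We call its curvature $F^A$ \emph{horizontal anti-self-dual} if it is annihilated by vertical vectors and is anti-self-dual on the horizontal spaces. In that case $|F^A|^2$ is a function on $X$, and we put
\begin{equation}\label{smu}
s=|\Gamma_1|^2+|\Gamma_2|^2,\qquad \mu=s+\frac{\alpha'}4\big(|F^A|^2-|R^X|^2\big).
\end{equation}

\begin{thrm}\label{t:main}
Let $\alpha'\neq0$. There is a non-constant $f\in C^\infty(X)$ such that $(M,g_f,J,\nabla^-,A)$ solves the Strominger system if and only if the following three conditions hold:
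\begin{enumerate}
\item[(i)] $\Gamma_1$ and $\Gamma_2$ are anti-self-dual, and $F^A$ is horizontal anti-self-dual;
\item[(ii)] $\int_X\mu\,\vol=0$;
\item[(iii)] the functions $s$ and $\mu$ are not both constant.
\end{enumerate}
\end{thrm}

If $X$ is a K3 surface and $A$ is pulled back from a Hermitian Yang--Mills bundle $E$ with $c_1(E)=0$, then (ii) is the familiar constraint
\begin{equation}\label{tadpole}
\frac1{2\pi^2\alpha'}\int_Xs\,\vol+c_2(E)=24 .
\end{equation}
Every non-trivial bundle over a K3 surface with anti-self-dual curvature carries compact solutions with \emph{positive} $\alpha'$, non-constant dilaton, non-zero flux and non-flat instanton (Corollary~\ref{c:k3}). On the nilmanifolds of \cite{FIUV} the sign $\alpha'<0$ is forced, and the pole of the dilaton can be avoided exactly when $|F^A|$ is not constant (Corollary~\ref{c:nil}). Condition (i) shows that if $\Gamma_1+i\Gamma_2$ has a $(2,0)$-part, a case treated perturbatively in \cite{MMS}, then there is no exact solution of this form with non-constant dilaton.

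The next theorem describes all solutions of large radius. It shows that the formal large radius expansion converges, and its uniqueness part assumes no ellipticity of the competing solution.

\begin{thrm}\label{t:family}
Assume \textup{(i)} and \textup{(ii)}. For all large $\lambda$ there is a smooth solution $f_\lambda$ such that $e^{2f_\lambda}$ has mean value $\lambda$. It is strictly increasing in $\lambda$ and is given by a series
\[
e^{2f_\lambda}=\lambda+v_0+\lambda^{-1}v_1+\lambda^{-2}v_2+\cdots,\qquad \Delta v_0=-\mu,
\]
which converges in $C^{2,\gamma}(X)$. Moreover, there is a constant $C$ such that a smooth solution $f$ belongs to this family whenever $\alpha'>0$ and $\min e^{2f}\ge C$, or $\alpha'<0$ and $\max e^{2f}\ge C$.
\end{thrm}

When (ii) fails we remove finitely many fibres. Let $r$ be the distance from a point $p\in X$. We say that $f$ has a \emph{throat of size $Q>0$} at $p$ if
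\[
\big|\nabla^l\big(e^{2f}-Qr^{-2}\big)\big|=O(r^{-1-l})\quad\text{as } r\to0,\qquad l=0,1,2 .
\]
The corresponding end is asymptotic to $\R\times S^3\times\T^2$, as for the five-branes of Callan, Harvey and Strominger \cite{CHS}.

\begin{thrm}\label{t:throat}
Assume \textup{(i)}. Let $p_1,\dots,p_m\in X$ be distinct points and let $Q_j>\max\{0,\frac58\alpha'\}$. The Strominger system with $\nabla^-$ has a smooth solution $g_f$ on $M\setminus\pi^{-1}\{p_1,\dots,p_m\}$ with a throat of size $Q_j$ at each $p_j$ if and only if
\begin{equation}\label{balance}
\int_X\mu\,\vol+2\pi^2\sum_{j=1}^m(2Q_j-\alpha')=0 .
\end{equation}
Every such solution is complete.
\end{thrm}

For $\alpha'<0$ all sizes are allowed. For $\alpha'>0$ the theorem covers $Q_j=\frac12(n_j+1)\alpha'$ with any integers $n_j\ge1$. Then \eqref{balance} is \eqref{tadpole} with the five-brane number $\sum n_j$ added to the left-hand side.

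All statements concern the metrics $g_f$. We make no claim about other Hermitian metrics on $M$, about non-harmonic $\Gamma_k$, or about throats with $Q_j\le\frac58\alpha'$.

\medskip
\noindent\textbf{Conventions.} The connection matrix $\theta$ of a metric connection in an orthonormal frame $\{E_A\}$ is $\theta_{AB}=g(\nabla E_B,E_A)$, and $\Omega=d\theta+\theta\wedge\theta$. On skew matrices we use $\langle S,T\rangle=\sum_{A<B}S_{AB}T_{AB}$. We normalize the first Pontrjagin form, and hence $\alpha'$, as in \cite{FIUV}:
\[
\Pon(\nabla)=8\pi^2p_1(\nabla)=\langle\Omega\wedge\Omega\rangle=\sum_{A<B}\Omega_{AB}\wedge\Omega_{AB}.
\]
Norms, the Hodge star, the volume form $\vol$ and $\Delta=\dv\nabla$ refer to $g_X$. Thus $|e^{12}|=1$ and $|\Omega|^2=\sum_{A<B}|\Omega_{AB}|^2$, and $\int_X|R^X|^2\vol=192\pi^2$ for a K3 surface. Pull-backs by $\pi$ are omitted, and $\gamma\in(0,1)$ is fixed.

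\section{The Strominger system and the geometric model}\label{s:model}

Let $(M,J,g)$ be a Hermitian six-manifold with K\"ahler form $F=g(J\cdot,\cdot)$ and a nowhere vanishing holomorphic $(3,0)$-form $\Psi$. The flux is $H=dF(J\cdot,J\cdot,J\cdot)$, and $\nabla^\pm=\nabla^g\pm\frac12H$. The connection $\nabla^+$ preserves $J$. The gravitino and dilatino equations amount to $d(\|\Psi\|_gF^2)=0$ \cite{Str,LY}. The remaining equations of the Strominger system are the instanton condition and the anomaly cancellation,
\begin{gather}
F^A\ \text{is of type }(1,1),\qquad F^A\wedge F^2=0,\label{inst}\\
dH=\frac{\alpha'}4\big(\Pon(\nabla^-)-\Pon(A)\big).\label{anom}
\end{gather}
As in \cite{FIUV}, we treat these as exact equations. Their solutions satisfy the heterotic equations of motion to first order in $\alpha'$; see \cite[Section 2]{FIUV}.

Let $\omega_1$ be the K\"ahler form of $X$ and $\omega_2+i\omega_3$ its holomorphic volume form. We use local orthonormal coframes in which
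\[
\omega_1=e^{12}+e^{34},\qquad\omega_2=e^{13}-e^{24},\qquad\omega_3=e^{14}+e^{23},\qquad \vol=e^{1234}.
\]
A \emph{Goldstein--Prokushkin bundle} \cite{GP} is a principal bundle $\pi:M\to X$ whose fibre is a flat torus $\T^2$, with a connection $(\eta_1,\eta_2)$ whose curvature satisfies
\[
\Gamma_k\wedge\omega_1=0,\qquad(\Gamma_1+i\Gamma_2)\wedge(\omega_2+i\omega_3)=0 .
\]
The closed form $\Psi=(\omega_2+i\omega_3)\wedge(\eta_1+i\eta_2)$ defines the complex structure $J$. The metric $g_f$ has K\"ahler form $F=e^{2f}\omega_1+\eta_1\wedge\eta_2$, and $\|\Psi\|_{g_f}$ is a constant multiple of $e^{-2f}$. Since $d(e^{-2f}F^2)=0$, the gravitino and dilatino equations hold for every $f$.

As in \cite{BBCG,MMS}, we take the $\Gamma_k$ harmonic; this is automatic if they are anti-self-dual. Write $\Gamma_k=\Gamma_k^++\Gamma_k^-$ for the splitting into self-dual and anti-self-dual parts. Harmonic self-dual forms on $X$ are constant combinations of the $\omega_i$. After multiplying $\omega_2+i\omega_3$ by a phase, we therefore have
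\[
\Gamma_1^+=c\,\omega_2,\qquad\Gamma_2^+=c\,\omega_3
\]
with a constant $c\ge0$. From $dF=de^{2f}\wedge\omega_1+\Gamma_1\wedge\eta_2-\eta_1\wedge\Gamma_2$ we get
\begin{equation}\label{flux}
H=-*de^{2f}+\sum_k(\Gamma_k^--\Gamma_k^+)\wedge\eta_k,\qquad dH=-\big(\Delta e^{2f}+s\big)\vol .
\end{equation}

A horizontal anti-self-dual $F^A$ satisfies \eqref{inst} for every $f$. In this case $\Pon(A)=-|F^A|^2\vol$. This form is closed, so $|F^A|^2$ is constant along the fibres.

\section{The anomaly cancellation and the non-constant dilaton}

\subsection{The $(-)$-connection}

Let $\xi_1,\xi_2$ be the vertical vector fields dual to $\eta_1,\eta_2$. We work in the orthonormal frame $e^{-f}e_1,\dots,e^{-f}e_4,\xi_1,\xi_2$. Indices $a,b$ refer to its first four vectors and $k$ to the last two. Let $I_i$ be the matrix $(\omega_i(e_a,e_b))$, regarded as an element of $\mathfrak{so}(4)\subset\mathfrak{so}(6)$. Then $\langle I_i,I_j\rangle=2\delta_{ij}$ and $[I_1,I_2]=-2I_3$, cyclically. The Levi-Civita matrix $\theta^X$ of $g_X$ takes anti-self-dual values, so it is orthogonal to the $I_i$ and commutes with them. Put $\tau_i=\iota_{\nabla f}\omega_i$. Taking $df$ proportional to $e^1$, one sees that
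\begin{equation}\label{tau}
\tau_i\wedge\omega_i=*df\quad(i=1,2,3),\qquad\tau_1\wedge\tau_2\wedge\tau_3=|df|^2*df .
\end{equation}

\begin{lemma}\label{l:conn}
The connection matrix of $\nabla^-$ is $\theta^X+\sigma+B+\Phi_1\eta_1+\Phi_2\eta_2$, where
\[
\sigma=-\sum_i\tau_iI_i,\qquad\Phi_1=-ce^{-2f}I_2,\qquad\Phi_2=-ce^{-2f}I_3,
\]
and the only non-zero entries of $B$ are $B_{ak}=-B_{ka}=-e^{-f}\iota_{e_a}\Gamma_k^-$.
\end{lemma}

\begin{proof}
Let $Y,Z,W$ be horizontal lifts of vector fields on $X$, and write $g=g_f$. The Koszul formula gives
\[
g(\nabla^g_YZ,\xi_k)=-\tfrac12\Gamma_k(Y,Z),\qquad g(\nabla^g_{\xi_k}Y,Z)=\tfrac12\Gamma_k(Y,Z).
\]
Subtracting $\frac12H$, we get
\[
g(\nabla^-_YZ,\xi_k)=-\Gamma_k^-(Y,Z),\qquad g(\nabla^-_{\xi_k}Y,Z)=\Gamma_k^+(Y,Z),
\]
while all components with at least two vertical arguments vanish. This gives $B$ and $\Phi_k$.

Now identify skew $4\times4$ matrices with two-forms. In the horizontal block, evaluated on $W$, the conformal factor adds $-df\wedge W^\flat$ to $\theta^X(W)$, and the flux adds $-\iota_W*df=-*(df\wedge W^\flat)$. The sum of these two terms is $-\sum_i\omega_i(\nabla f,W)\,\omega_i=\sigma(W)$.
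\end{proof}

\subsection{Constraints on the torus bundle and on the instanton}

The idea of testing the anomaly condition against $\omega_1$ in order to restrict the instanton comes from \cite{BBFTY}. For $\nabla^-$ this test also restricts the dilaton.

\begin{prop}\label{p:rigid}
Suppose that $f\in C^\infty(X)$ and $A$ satisfy \eqref{inst} and \eqref{anom}. Then $F^A$ is horizontal anti-self-dual. If $c\ne0$, then $f$ is constant.
\end{prop}

\begin{proof}
Put $\theta'=\theta^X+\sigma+B$, which is pulled back from the base. Let $\Omega'$ be its curvature and $D=d+[\theta',\cdot\,]$. The curvature of $\nabla^-$ is
\[
\Omega'+\sum_k\Phi_k\Gamma_k+\sum_kD\Phi_k\wedge\eta_k+[\Phi_1,\Phi_2]\,\eta_1\wedge\eta_2 .
\]
Since $\Phi_k$ is orthogonal to $[\Phi_1,\Phi_2]$, the coefficient of $\eta_1\wedge\eta_2$ in $\Pon(\nabla^-)$ is
\[
2\langle\Omega',[\Phi_1,\Phi_2]\rangle-2\langle D\Phi_1\wedge D\Phi_2\rangle=-2\,d\langle\Phi_1,D\Phi_2\rangle .
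\]
Moreover,
\[
\langle\Phi_1,D\Phi_2\rangle=\langle\theta',[\Phi_2,\Phi_1]\rangle=2c^2e^{-4f}\langle\theta',I_1\rangle=-4c^2e^{-4f}\tau_1 .
\]
The other components of $\Pon(\nabla^-)$ have horizontal degree at least three. Using \eqref{tau}, we obtain
\begin{equation}\label{Pw}
\Pon(\nabla^-)\wedge\omega_1=-2c^2\,\Delta e^{-4f}\ \vol\wedge\eta_1\wedge\eta_2 .
\end{equation}

Write an entry of $F^A$ as $\beta=\beta_0+\psi\wedge\eta_1+\psi'\wedge\eta_2+b\,\eta_1\wedge\eta_2$ with $\beta_0,\psi,\psi'$ horizontal. By \eqref{inst}, $\beta_0$ is of type $(1,1)$, $\psi'=-\psi\circ J$, and $\beta_0\wedge\omega_1=-e^{2f}b\,\vol$. Hence
\[
\beta\wedge\beta\wedge\omega_1=-2\big(e^{2f}b^2+|\psi|^2\big)\vol\wedge\eta_1\wedge\eta_2 .
\]
By \eqref{flux}, $dH\wedge\omega_1=0$. So \eqref{anom} and \eqref{Pw} give
\[
c^2\Delta e^{-4f}=\sum\big(e^{2f}b^2+|\psi|^2\big),
\]
where the sum runs over the entries of $F^A$ above the diagonal. The left-hand side has integral zero over $M$, and the right-hand side is non-negative. Thus both vanish. Every $\beta$ is then a horizontal primitive $(1,1)$-form, that is, anti-self-dual. If $c\ne0$, then $e^{-4f}$ is harmonic and hence constant.
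\end{proof}

\subsection{The first Pontrjagin form of the $(-)$-connection}

From now on we assume condition (i), so that $c=0$. Up to conventions, the next formula is \cite[(4.25)]{BBCG}, and for a flat base it is derived in \cite{FIUV}. We include a proof because we need its exact form.

\begin{prop}\label{p:pont}
We have $\Pon(\nabla^-)=\big(\dv\Upsilon-|R^X|^2\big)\vol$, where
\[
\Upsilon=4\Delta f\,\nabla f-2\nabla|df|^2+8|df|^2\nabla f+e^{-2f}\big(3s\nabla f-\tfrac12\nabla s\big).
\]
\end{prop}

\begin{proof}
We use twice the transgression formula
\[
\Pon(\theta+\beta)-\Pon(\theta)=d\big\langle\beta\wedge\big(2\Omega+D_\theta\beta+\tfrac23\beta\wedge\beta\big)\big\rangle,
\]
starting from $\Pon(\theta^X)=-|R^X|^2\vol$.

First let $\theta=\theta^X$ and $\beta=\sigma$. The transgression form is
\[
\langle\sigma\wedge d\sigma\rangle+\tfrac23\langle\sigma\wedge(\sigma\wedge\sigma)\rangle=2\sum_i\tau_i\wedge d\tau_i+8\,\tau_1\wedge\tau_2\wedge\tau_3 .
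\]
As the $\omega_i$ are parallel, $\sum\tau_i\wedge d\tau_i$ is an $SO(4)$-invariant bilinear expression in $df$ and $\nabla^2f$. For $\nabla^2f=\mathrm{diag}(h_1,\dots,h_4)$ and $df=e^1$, its three terms are $e^{234}$ times $h_3+h_4$, $h_2+h_4$ and $h_2+h_3$. Therefore
\[
\sum_i\tau_i\wedge d\tau_i=*\big(2\Delta f\,df-d|df|^2\big).
\]
Together with \eqref{tau}, this gives the first three terms of $\Upsilon$.

Next let $\theta=\theta^X+\sigma$ and $\beta=B$. The matrices $\Omega$ and $B\wedge B$ are block diagonal, so only $\langle B\wedge D_\theta B\rangle$ remains. Fix $k$ and write $\Gamma=\Gamma_k$ and $u_a=\iota_{e_a}\Gamma$. Since $d\Gamma=0$, we have $du_a+\sum_b\theta^X_{ab}\wedge u_b=\nabla_{e_a}\Gamma$. So the contribution of $\Gamma$ is
\[
e^{-2f}\Big(\sum_au_a\wedge\nabla_{e_a}\Gamma+\sum_{a,b}u_a\wedge\sigma_{ab}\wedge u_b\Big).
\]
Contract the identity $\Gamma\wedge\nabla_{e_a}\Gamma=-\frac12e_a(|\Gamma|^2)\vol$ with $e_a$ and sum over $a$. As $\Gamma$ is co-closed, the first sum above equals $-\frac12*d|\Gamma|^2$. For the second sum we use $\sum_{a,b}(I_i)_{ab}\,u_a\wedge u_b=|\Gamma|^2\omega_i$, which it suffices to check for $\Gamma=e^{12}-e^{34}$. By \eqref{tau} the second sum equals $|\Gamma|^2\sum_i\tau_i\wedge\omega_i=3|\Gamma|^2*df$. Summing over $k$ gives the last term of $\Upsilon$.
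\end{proof}

By \eqref{flux} and Proposition~\ref{p:pont}, the Strominger system is now equivalent to the scalar equation
\begin{equation}\label{eq}
\E(f):=\dv V(f)+\mu=0,\qquad V(f)=\nabla e^{2f}+\frac{\alpha'}4\Upsilon .
\end{equation}
To see its structure, put
\[
S_f=\nabla^2f-2\,df\otimes df+|df|^2g_X,\qquad\sigma_2(S)=\tfrac12\big((\tr S)^2-|S|^2\big).
\]
The tensor $-2S_f$ is the Schouten tensor of $e^{4f}g_X$. Expanding, we find $\sigma_2(S_f)=\sigma_2(\nabla^2f)+\dv(|df|^2\nabla f)$. As $g_X$ is Ricci-flat, the Bochner formula gives $2\sigma_2(\nabla^2f)=\dv(\Delta f\nabla f-\frac12\nabla|df|^2)$. This is the known divergence structure of $\sigma_2$ in dimension four; see \cite{Via}. Hence
\begin{equation}\label{eq2}
\E(f)=\Delta e^{2f}+2\alpha'\sigma_2(S_f)-\frac{\alpha'}8\dv\big(3s\nabla e^{-2f}+e^{-2f}\nabla s\big)+\mu .
\end{equation}
Thus \eqref{eq} is a fully nonlinear equation of second order. The derivative of $\E$ with respect to $\nabla^2f$ is the symmetric tensor
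\begin{equation}\label{symbol}
a_f=\Big(2e^{2f}+\frac34\alpha'se^{-2f}\Big)g_X+2\alpha'\big((\tr S_f)\,g_X-S_f\big).
\end{equation}
A $C^{2,\gamma}$ solution for which $a_f$ is definite is smooth, by elliptic regularity \cite[Lemma 17.16]{GT}.

\subsection{Compact solutions. Proof of Theorems~\ref{t:main} and \ref{t:family}}

We begin with a comparison principle in which only one of the two solutions is assumed to be elliptic.

\begin{lemma}\label{l:touch}
Let $f,\tilde f$ be smooth solutions of \eqref{eq} on $X$, and let $\epsilon\in\{1,-1\}$. Suppose that $\epsilon\,a_{\tilde f}>0$ and $\epsilon\alpha'(f-\tilde f)\ge0$ on $X$. If $f=\tilde f$ at one point, then $f\equiv\tilde f$.
\end{lemma}

\begin{proof}
The function $v=f-\tilde f$ solves a homogeneous linear equation with smooth coefficients and principal part $\bar a=\int_0^1a_{\tilde f+tv}\,dt$. At a zero of $v$ we have $dv=0$ and $\epsilon\alpha'\nabla^2v\ge0$. So at such a point \eqref{symbol} gives
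\[
\epsilon\,\bar a=\epsilon\,a_{\tilde f}+\epsilon\alpha'\big(\Delta v\,g_X-\nabla^2v\big)\ge\epsilon\,a_{\tilde f}>0 .
\]
The equation is therefore elliptic near the zero. As $v$ does not change sign, the strong maximum principle applies whatever the sign of the zeroth order coefficient, and $v$ vanishes near that point. The zero set of $v$ is thus open and closed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:family}]
The use of the implicit function theorem at large radius goes back to \cite{LY}; see also \cite{CPY}. Put $\varepsilon=1/\lambda$ and $e^{2f}=\lambda+v$, where $v$ has mean value zero. Then
\[
df=\frac{\varepsilon\,dv}{2(1+\varepsilon v)},\qquad e^{-2f}=\frac{\varepsilon}{1+\varepsilon v}.
\]
Substituting in \eqref{eq2}, we get $\E(f)=\Delta v+\mu+\varepsilon\,\mathcal N(\varepsilon,v)$. Here $\mathcal N$ is a real-analytic map from the open set $\{\|\varepsilon v\|_{C^0}<1\}$ of $\R\times C^{2,\gamma}(X)$ to $C^{0,\gamma}(X)$.

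By \eqref{eq} and (ii), $\E(f)$ has integral zero. This is clear for smooth $v$, and follows for $v\in C^{2,\gamma}$ by approximation in $C^2$. On functions of mean value zero, $\Delta:C^{2,\gamma}\to C^{0,\gamma}$ is an isomorphism. Let $v_0$ be the solution of $\Delta v_0=-\mu$ with mean value zero. The analytic implicit function theorem at $(0,v_0)$ gives a curve of solutions $v=\sum_{l\ge0}\varepsilon^lv_l$ for small $\varepsilon$. Call the resulting dilatons $f_\lambda$. As $\lambda\to\infty$,
\[
a_{f_\lambda}=2\lambda\,g_X+O(1),\qquad\partial_\lambda e^{2f_\lambda}=1+O(\lambda^{-2}).
\]
So there is $\lambda_1$ such that, for $\lambda\ge\lambda_1$, we have $a_{f_\lambda}>0$, and $f_\lambda$ is smooth and strictly increasing in $\lambda$.

Let $C=\max e^{2f_{\lambda_1}}$, and let $f$ be a smooth solution. If $\alpha'>0$ and $\min e^{2f}\ge C$, then $f\ge f_{\lambda_1}$, and we take the largest $\lambda$ with $f_\lambda\le f$. If $\alpha'<0$ and $\max e^{2f}\ge C$, we take the smallest $\lambda\ge\lambda_1$ with $f_\lambda\ge f$. In both cases $\alpha'(f-f_\lambda)\ge0$, with equality somewhere. Lemma~\ref{l:touch} with $\epsilon=1$ gives $f=f_\lambda$.
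\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Assume (i), (ii) and (iii). If $f_\lambda$ is constant, then $e^{2f_\lambda}=\lambda$, and \eqref{eq2} gives $8\lambda\mu=\alpha'\Delta s$. If this happened for two values of $\lambda$, then $\mu=\Delta s=0$, contrary to (iii). So $f_\lambda$ is non-constant for all large $\lambda$.

Conversely, let $f$ be a non-constant solution. Proposition~\ref{p:rigid} gives (i), and integrating \eqref{eq} gives (ii). Suppose that (iii) fails. Then $s$ is constant and $\mu=0$. Every constant $t$ now solves \eqref{eq}, and $a_t=\varphi(t)\,g_X$ with
\[
\varphi(t)=2e^{2t}+\tfrac34\alpha'se^{-2t}.
\]
If $\alpha'>0$, we apply Lemma~\ref{l:touch} with $\tilde f=\min f$ and $\epsilon=1$. If $\alpha'<0$, then $\varphi$ is strictly increasing, so $\varphi(\max f)>0$ or $\varphi(\min f)<0$. We apply the lemma with $\tilde f=\max f$ and $\epsilon=1$ in the first case, and with $\tilde f=\min f$ and $\epsilon=-1$ in the second. In every case $f$ is constant, a contradiction.
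\end{proof}

\begin{rmrk}
The uniqueness statement needs a size condition. Suppose that (i) and (ii) hold and that $s>0$ everywhere. Put $e^{-2f}=s^{-1/3}(\varepsilon^{-1}+v)$. Since $3s\nabla u+u\nabla s=3s^{2/3}\nabla(s^{1/3}u)$, equation \eqref{eq2} is again analytic in $(\varepsilon,v)$. At $\varepsilon=0$ it reads
\[
\tfrac38\alpha'\dv(s^{2/3}\nabla v)=\mu+2\alpha'\sigma_2(S_{\frac16\log s}),
\]
and the right-hand side has integral zero. The implicit function theorem then gives a second family of smooth solutions, with $e^{2f}\to0$ as $\varepsilon\to0^+$.
\end{rmrk}

\subsection{Examples over K3 surfaces and on nilmanifolds}

\begin{cor}\label{c:k3}
Let $X$ be a K3 surface, and let $\Gamma_1\neq0$ and $\Gamma_2$ be anti-self-dual. Let $A_t$ be the $SO(2)$-connection with connection form $t\eta_1$ on the trivial bundle over $M$. For all small $t\ne0$, the Strominger system with $\nabla^-$, the non-flat instanton $A_t$ and
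\[
\alpha'=\frac{4\int_Xs\,\vol}{192\pi^2-t^2\int_X|\Gamma_1|^2\vol}>0
\]
has smooth solutions on $M$ with non-constant dilaton and non-zero flux.
\end{cor}

\begin{proof}
The curvature of $A_t$ is $t\Gamma_1$, so (i) holds, and (ii) is the choice of $\alpha'$. If (iii) fails, then $t^2|\Gamma_1|^2-|R^X|^2$ is constant. If this happened for two values of $t^2$, then $|\Gamma_1|$ would be constant. A multiple of $\Gamma_1$ would then be an almost K\"ahler form for $g_X$ with the reversed orientation. By Sekigawa's theorem \cite{Sek}, a compact almost K\"ahler Einstein manifold of non-negative scalar curvature is K\"ahler, so $\Gamma_1$ would be parallel. But the holonomy group $SU(2)$ of $g_X$ fixes no non-zero anti-self-dual form. Hence (iii) holds for all small $t\ne0$. The flux is non-zero by \eqref{flux}.
\end{proof}

If $X$ is a flat torus, the $\Gamma_k$ are parallel and $M$ is a nilmanifold. The anti-self-dual case contains the quotients of the groups $H_3$ and $H_5$ considered in \cite{FIUV}.

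\begin{cor}\label{c:nil}
Let $X$ be a flat torus. Assume \textup{(i)} and $s\neq0$.
\begin{enumerate}
\item[(a)] There is a smooth solution on $M$ with non-constant dilaton if and only if $|F^A|$ is not constant and $\alpha'=-4\int_Xs\,\vol\big/\int_X|F^A|^2\vol$. Such instantons $A$ exist.
\item[(b)] If $\alpha'>0$, a solution over an open subset of $X$ has no local minimum. In particular there is no conformally compact solution, that is, none with $f\to\infty$ at the boundary of a domain in $X$.
\end{enumerate}
\end{cor}

\begin{proof}
Here $R^X=0$ and $s$ is a positive constant, so the equivalence in (a) is Theorem~\ref{t:main}. The gluing theorem of Taubes \cite{Tau} gives, on every closed oriented Riemannian four-manifold, anti-self-dual $SU(2)$-connections whose curvature is concentrated near finitely many points. Their density $|F^A|^2$ is not constant. For (b), at a local minimum we have $df=0$ and $S_f=\nabla^2f\ge0$, so \eqref{eq2} gives $\E(f)\ge\mu>0$.
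\end{proof}

The instantons of \cite[Theorem 1.1]{FIUV} have horizontal anti-self-dual curvature of constant norm. So both the pole of the dilaton and the sign of $\alpha'$ in that theorem are unavoidable for those instantons.

\subsection{Complete solutions. Proof of Theorem~\ref{t:throat}}

We glue a rotationally symmetric solution on $\R^4\setminus\{0\}$ into a large constant solution. The scheme of weighted spaces and blow-up is standard; see for instance \cite{MaP}.

Let $X^*=X\setminus\{p_1,\dots,p_m\}$. Let $r$ be a smooth positive function on $X^*$ which equals the distance to $p_j$ on disjoint geodesic balls $B_j$ of radius $2r_0$. If $f$ has a throat of size $Q_j$ at $p_j$, then $e^{2f}g_X$ is comparable to the cylindrical metric $r^{-2}g_X$ and so is complete. The metric $g_f$ is then complete, because $\pi$ is a Riemannian submersion with compact fibres.

Near $p_j$ we have $f=-\log r+\mathrm{const}+O(r)$, with the corresponding bounds on two derivatives. Hence $V(f)=(\alpha'-2Q_j)r^{-3}\partial_r+O(r^{-2})$. The divergence theorem, extended to $f\in C^2$ by approximation, gives
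\begin{equation}\label{fluxid}
\lim_{\delta\to0}\int_{\{r>\delta\}}\E(f)\,\vol=\int_X\mu\,\vol+2\pi^2\sum_j(2Q_j-\alpha').
\end{equation}
So \eqref{balance} is necessary. We assume it from now on and construct a solution, starting with the model.

\begin{lemma}\label{l:model}
Let $Q>\max\{0,\frac58\alpha'\}$. On $\R^4\setminus\{0\}$ the equation
\begin{equation}\label{flat}
\Delta U+2\alpha'\sigma_2(S_f)=0,\qquad U=e^{2f},
\end{equation}
has a radial solution with the following properties.
\begin{enumerate}
\item[(a)] Near $r=0$, $r^2U$ is an analytic function of $r^2$, with value $Q$ at $0$. Near infinity, $U$ is an analytic function of $r^{-2}$, with limit $1$.
\item[(b)] The linearization $L_U$ of \eqref{flat} with respect to $U$ is uniformly elliptic.
\item[(c)] If $L_Uh=0$ on $\R^4\setminus\{0\}$ and $|h|\le C/r$, then $h=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\kappa=\alpha'/4$ and $N=2Q-\alpha'$. For a radial $U$ put $y=r^2U$ and $p=rU'/U$. A dot denotes the derivative in $t=\log r$. By \eqref{eq}, the left-hand side of \eqref{flat} equals
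\begin{equation}\label{radial}
r^{-4}\frac{d}{dt}\big(yp+\kappa p^2(3+p)\big).
\end{equation}
We look for a solution with $yp+\kappa p^2(3+p)=-N$ and $-2<p<0$, that is,
\[
y=Y(p):=-\frac Np-\kappa p(3+p).
\]
We have $p^2Y'(p)=N-\kappa p^2(3+2p)$, and $p^2(3+2p)$ has range $[-4,1]$ on $[-2,0]$. The hypothesis on $Q$ says exactly that $N>\max\{\kappa,-4\kappa\}$. So $Y$ increases from $Y(-2)=Q$ to $+\infty$, with $Y'>0$. The relation $\dot y=(2+p)y$ becomes
\begin{equation}\label{ode}
\dot p=\frac{(2+p)Y}{Y'}=-p(2+p)\,\frac{N+\kappa p^2(3+p)}{N-\kappa p^2(3+2p)}.
\end{equation}
The last fraction is positive and analytic on $[-2,0]$, and it equals $1$ at both endpoints. Integrating \eqref{ode}, we get
\[
r^2=\frac{2+p}{-p}\,\phi(p),
\]
where $\phi$ is positive and analytic on $[-2,0]$ and is determined up to a constant factor. Thus $p$ increases from $-2$ to $0$ as $r$ runs through $(0,\infty)$. Near $r=0$, the function $2+p$ is analytic in $r^2$ with a simple zero. Near infinity, $p$ is analytic in $r^{-2}$ with a simple zero.

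Define $U=Y(p)/r^2$. Then $rU'/U=p$ by \eqref{ode}, so $U$ solves \eqref{flat}. We fix the factor in $\phi$ so that $U\to1$ at infinity. This proves (a).

The radial eigenvalue of $S_f$ is $(2\dot p-p(2+p))/4r^2$, and the tangential one is $p(2+p)/4r^2$. Put $z=\kappa p(2+p)$. By \eqref{symbol} with $s=0$, the principal part $a_f/2U$ of $L_U$ has eigenvalues $m_1/y$ and $m_2/y$, where
\[
m_1=y+3z=-pY'(p)>0,\qquad m_2=y+z+2\kappa\dot p .
\]
Equation \eqref{ode} says that $\kappa\dot p=-zy/m_1$. Therefore $m_1m_2=(y+z)^2+2z^2>0$. Both eigenvalues tend to $1$ at the two ends, because $z/y\to0$. This proves (b).

For a radial function $v$, linearizing \eqref{radial} gives $L_U(Uv)=r^{-4}\frac d{dt}(ypv+m_1\dot v)$. The expression in brackets equals $0$ for $v=w_0$ and $-1$ for $v=w_1$, where
\[
w_0=2+p,\qquad w_1=w_0\int_t^\infty\frac{dt}{m_1w_0}.
\]
We have $m_1\asymp1+r^2$ and $w_0\asymp r^2/(1+r^2)$. It follows that $Uw_0\asymp1$ and $Uw_1\asymp r^{-2}$. So $w=U(w_0+w_1)$ is a positive solution of $L_Uw=0$, comparable to $1+r^{-2}$. If $h$ is as in (c), then $h/w$ tends to zero at both ends and solves an elliptic equation without zeroth order term. By the maximum principle $h=0$.
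\end{proof}

Equation \eqref{flat} is invariant under the scaling $U\mapsto\lambda U(\sqrt\lambda\,\cdot)$. Let $U_j$ be the model of size $Q_j$. Let $\chi_j$ be a fixed cut-off function supported in $B_j$ and equal to $1$ for $r\le r_0$. For large $\lambda$ put
\[
\rho_\lambda=\lambda+\sum_j\chi_j\,\lambda\big(U_j(\sqrt\lambda\,r)-1\big).
\]
We write $\E[\rho]=\E(\frac12\log\rho)$, and we let $L_\lambda$ be the linearization of $\E[\,\cdot\,]$ at $\rho_\lambda$.

Let $\|h\|_{l,\delta}$ be the $C^{l,\gamma}$ norm of $r^{-\delta}h$ with respect to the metric $r^{-2}g_X$, and let $C^{l,\gamma}_\delta$ be the corresponding Banach space on $X^*$. The notation $h=O_*(w)$ means that $h$ and each of its derivatives with respect to $r^{-2}g_X$ is bounded by a multiple of $w$. For tensors we apply it to the components in normal coordinates. Constants are independent of $\lambda$ unless stated otherwise.

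\begin{lemma}\label{l:approx}
For large $\lambda$ the following hold.
\begin{enumerate}
\item[(a)] $\|\E[\rho_\lambda]\|_{0,-3}\le C$.
\item[(b)] With respect to $r^{-2}g_X$, the operators $r^2L_\lambda$ are uniformly elliptic, and the coefficients of $r^2(L_\lambda-\Delta)$ are $O_*\big(\lambda r^2/(1+\lambda r^2)^2\big)$. For $r\le r_0$, the coefficients of $r^2L_\lambda$ differ by $O_*(r^2)$ from those of $r^2L_{\lambda U_j(\sqrt\lambda\,\cdot)}$.
\item[(c)] Put $\mathcal R(h)=\E[\rho_\lambda+h]-\E[\rho_\lambda]-L_\lambda h$. If $\lambda^{-1/2}\|h\|_{2,-1}$ and $\lambda^{-1/2}\|h'\|_{2,-1}$ are small, then
\[
\|\mathcal R(h)-\mathcal R(h')\|_{0,-3}\le C\lambda^{-1/2}\big(\|h\|_{2,-1}+\|h'\|_{2,-1}\big)\|h-h'\|_{2,-1}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{l:model}(a),
\[
\rho_\lambda-\lambda=O_*(r^{-2}),\qquad\rho_\lambda\asymp\lambda+r^{-2}.
\]
So $f=\frac12\log\rho_\lambda$ satisfies $df=O_*(r^{-1})$. In normal coordinates at $p_j$, the metric $g_X$ differs from the Euclidean one by $O_*(r^2)$. For $r\le r_0$, replacing one metric by the other changes $S_f$ by $O_*(1)$, and it changes $\Delta\rho_\lambda$ and $\sigma_2(S_f)$ by $O_*(r^{-2})$. The Euclidean expression \eqref{flat} vanishes there, and the last two terms of \eqref{eq2} are $O_*(1)$. For $r\ge r_0$ every term of \eqref{eq2} is $O_*(1)$. Thus $\E[\rho_\lambda]=O_*(r^{-2})$, which gives (a).

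Put $v=h/2\rho_\lambda$ and $\dot S=\nabla^2v-2(df\otimes dv+dv\otimes df)+2\langle df,dv\rangle g_X$. Then
\[
(L_\lambda-\Delta)h=2\alpha'\big\langle(\tr S_f)g_X-S_f,\dot S\big\rangle+\frac{\alpha'}8\dv\big(3s\nabla(\rho_\lambda^{-2}h)+\rho_\lambda^{-2}h\nabla s\big).
\]
On Euclidean space $S_{-\log r}=0$. So Lemma~\ref{l:model}(a) gives $r^2S_f=O_*(\min\{1,\lambda r^2\})$. The coefficients of $r^2(L_\lambda-\Delta)$ are therefore
\[
O_*\Big(\frac{\min\{1,\lambda r^2\}}{r^2\rho_\lambda}+\frac1{\rho_\lambda^2}\Big)=O_*\Big(\frac{\lambda r^2}{(1+\lambda r^2)^2}\Big).
\]
The comparison with the model follows from the same formula, since $1/\rho_\lambda=O_*(r^2)$. For uniform ellipticity, fix a large number $T$. Where $\lambda r^2\ge T$, the operator $r^2L_\lambda$ is close to $r^2\Delta$. Where $\lambda r^2\le T$, it is close to the model, and Lemma~\ref{l:model}(b) applies. This proves (b).

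For (c) put $\zeta=h/\rho_\lambda$. The local $C^{2,\gamma}$ norms of $\zeta$, with respect to $r^{-2}g_X$, are at most
\begin{equation}\label{zeta}
\frac{Cr}{1+\lambda r^2}\,\|h\|_{2,-1}\le C\lambda^{-1/2}\|h\|_{2,-1}.
\end{equation}
The first term of \eqref{eq2} is linear in $h$. Replacing $\rho_\lambda$ by $\rho_\lambda+h$ replaces $f$ by $f+\frac12\log(1+\zeta)$. So the other terms are $r^{-4}$ times a smooth function of the point and of the $2$-jet of $\zeta$, and the derivatives of this function are bounded uniformly in $\lambda$ while the jet is small. Taylor's formula and \eqref{zeta} give (c), because $r^3\cdot r^{-4}\cdot r^2(1+\lambda r^2)^{-2}\le\lambda^{-1/2}$.
\end{proof}

Let $\mathcal B_2\subset C^{2,\gamma}_{-1}$ and $\mathcal B_0\subset C^{0,\gamma}_{-3}$ be the closed subspaces of functions with integral zero; note that $r^{-3}$ is integrable. For $h$ as in Lemma~\ref{l:approx}(c), the function $\frac12\log(\rho_\lambda+h)$ has a throat of size $Q_j$ at each $p_j$. By \eqref{balance} and \eqref{fluxid}, $\E[\rho_\lambda+h]\in\mathcal B_0$. Differentiating at $h=0$, we see that $L_\lambda$, and hence $\mathcal R$, also takes values in $\mathcal B_0$.

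\begin{lemma}\label{l:inverse}
For large $\lambda$, the operator $L_\lambda:\mathcal B_2\to\mathcal B_0$ is invertible, and the norm of its inverse is bounded independently of $\lambda$.
\end{lemma}

\begin{proof}
We first show that $\|h\|_{2,-1}\le C\|L_\lambda h\|_{0,-3}$ on $\mathcal B_2$. By Lemma~\ref{l:approx}(b) and the interior Schauder estimates,
\[
\|h\|_{2,-1}\le C\big(\|L_\lambda h\|_{0,-3}+\sup r|h|\big).
\]
If the claim fails, there are $\lambda_\nu\to\infty$, $h_\nu\in\mathcal B_2$ and $x_\nu\in X^*$ with
\[
\sup r|h_\nu|=1,\qquad r(x_\nu)|h_\nu(x_\nu)|\ge\tfrac12,\qquad\|L_{\lambda_\nu}h_\nu\|_{0,-3}\to0 .
\]
Put $r_\nu=r(x_\nu)$. We pass to subsequences freely.

If $r_\nu$ is bounded below, then $h_\nu$ converges locally in $C^2$ to a non-zero harmonic function $h$ on $X^*$ with $|h|\le1/r$. Its singularities are removable, so it is constant. Its integral is zero by dominated convergence, a contradiction.

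If $x_\nu\to p_j$, the functions $r_\nu h_\nu(\exp_{p_j}(r_\nu x))$ converge locally in $C^2$ to a non-zero function $h$ on $\R^4\setminus\{0\}$ with $|h|\le1/|x|$. Let $\ell=\lim\lambda_\nu r_\nu^2\in[0,\infty]$. If $\ell=0$ or $\ell=\infty$, then $h$ is harmonic by Lemma~\ref{l:approx}(b). It extends over the origin and decays at infinity, so it vanishes. If $0<\ell<\infty$, then $h$ solves the linearization of \eqref{flat} at $\ell U_j(\sqrt\ell\,\cdot)$, and it vanishes by Lemma~\ref{l:model}(c) and scaling. These contradictions prove the estimate.

It remains to show that $L_\lambda$ has index zero. The Laplacian $\Delta:\mathcal B_2\to\mathcal B_0$ is an isomorphism. It is injective by removal of singularities. It is surjective by the Schauder estimates, because the Green function of $X$ is $O(d(x,y)^{-2})$ and $\int_Xd(x,y)^{-2}r(y)^{-3}\,dy\le C/r(x)$.

Now fix $\lambda$ and let $L^t=(1-t)\Delta+tL_\lambda$, $0\le t\le1$. These operators are elliptic, and the coefficients of $r^2(L^t-\Delta)$ tend to zero at the points $p_j$. Hence $L^t$ satisfies the same estimate as $\Delta$ on functions supported close enough to the $p_j$. Combining this with the interior estimates, we get
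\[
\|h\|_{2,-1}\le C_\lambda\Big(\|L^th\|_{0,-3}+\sup_{r\ge\delta}|h|\Big)
\]
for some $\delta>0$ depending on $\lambda$. The last term is a compact seminorm. So the $L^t:\mathcal B_2\to\mathcal B_0$ form a continuous path of semi-Fredholm operators, and they all have the index of $\Delta$, which is zero.
\end{proof}

The equation $\E[\rho_\lambda+h]=0$ is now the fixed point problem
\[
h=-L_\lambda^{-1}\big(\E[\rho_\lambda]+\mathcal R(h)\big),\qquad h\in\mathcal B_2 .
\]
By Lemmas~\ref{l:approx} and \ref{l:inverse}, for large $\lambda$ the right-hand side is a contraction of a ball in $\mathcal B_2$ whose radius does not depend on $\lambda$. Let $h$ be its fixed point and put $e^{2f}=\rho_\lambda+h$. By \eqref{zeta} and \eqref{symbol}, this function is positive, and $e^{-2f}a_f$ differs by $O(\lambda^{-1/2})$ from its value at $h=0$. So $a_f>0$, and $f$ is smooth on $X^*$. It has the prescribed throats because $h\in C^{2,\gamma}_{-1}$. This proves Theorem~\ref{t:throat}.\qed

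\begin{rmrk}
The complete solution of \cite[Theorem 1.2]{FIUV} has $e^{2f}=3\alpha'/|x|^2$ on $\R^4\setminus\{0\}$, and its gauge field is the matrix $\sigma$ of Lemma~\ref{l:conn}. This matrix is the self-dual part of the Levi-Civita connection of the metric $e^{4f}g_{\R^4}$, which is flat for this $f$. So that gauge field is flat, although it is described there as non-flat. In Theorem~\ref{t:throat} the instanton may be non-flat, for either sign of $\alpha'$.
\end{rmrk}

\section{Dimensions five and seven}

Let $M\to X$ be a principal $\T^n$-bundle, $n=1$ or $n=3$, with anti-self-dual curvature forms $\Gamma_k=d\eta_k$. The metric $e^{2f}g_X+\sum_k\eta_k^2$ comes from an $SU(2)$-structure or a $G_2$-structure, respectively, which solves the gravitino and dilatino equations with flux $H=-*de^{2f}+\sum_k\Gamma_k\wedge\eta_k$; see \cite{FIUV2}. A connection with horizontal anti-self-dual curvature is an instanton for this structure.

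When $c=0$, neither Lemma~\ref{l:conn} nor Proposition~\ref{p:pont} uses the number of fibre directions. So the anomaly cancellation with $\nabla^-$ is again \eqref{eq}, with $s=\sum_k|\Gamma_k|^2$. Hence, under condition (i), Theorems~\ref{t:main}, \ref{t:family} and \ref{t:throat} hold in dimensions five and seven with the same proofs. In particular the construction of Corollary~\ref{c:k3} gives smooth compact solutions with non-constant dilaton and $\alpha'>0$ in these dimensions.

\end{document}
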